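\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp Sobolev regularity for mixed problems]{Sharp second-order Sobolev regularity for mixed local and nonlocal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Sobolev regularity; mixed local and nonlocal $(p,q)$-Laplacian; weighted Hessian estimates; sharp exponent}

\begin{abstract}
We prove that every weak solution of $-\Delta_pu+(-\Delta_q)^su=0$ satisfies $|\nabla u|^{\beta-1}\nabla u\in W^{1,2}_{\loc}$ for all $\beta>\frac{p-1}{2}$. No relation among $p,q\in(1,\infty)$ and $s\in(0,1)$ is required. In particular, $|\nabla u|^{p-2}\nabla u\in W^{1,2}_{\loc}$ for every $p$, and $u\in W^{2,2}_{\loc}$ for $p<3$. We also show that $u\in W^{1+2/\gamma,\gamma}_{\loc}$ for $\gamma>\max\{2,p-1\}$, and we obtain a weak-type estimate at the critical exponent $\beta=\frac{p-1}{2}$. Fang, Li and Zhang had reached the exponent $\beta=\max\{1,\frac p2\}$ when $sq<p\le q$. A counterexample shows that our ranges of $\beta$ and $\gamma$ and the condition $p<3$ are optimal whenever $\frac{sq}{q-1}<\frac{p}{p-1}$, hence for all the parameters they consider. The proofs rest on a Caccioppoli inequality for the differentiated equation whose right-hand side does not contain the linearized nonlocal kernel.
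\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper is concerned with the second derivatives of weak solutions to
\begin{equation}\label{main}
-\Delta_pu+(-\Delta_q)^su=0\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$ is open, $n\ge2$, and
\[
1<p<\infty,\qquad 1<q<\infty,\qquad 0<s<1
\]
are arbitrary. As usual, $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ and
\[
(-\Delta_q)^su(x)=2\,\mathrm{P.V.}\int_{\R^n}\frac{J_q(u(x)-u(y))}{|x-y|^{n+sq}}\,dy,\qquad J_q(t)=|t|^{q-2}t .
\]
For $p=q=2$ the operator is associated with a process that both diffuses and jumps. For other exponents the ellipticity of each part depends on the solution, and second-order regularity is naturally measured through the fields
\[
F_\beta:=|\nabla u|^{\beta-1}\nabla u,\qquad \beta>0 .
\]
When $\nabla u$ is bounded, the property $F_\beta\in W^{1,2}_{\loc}$ becomes stronger as $\beta$ decreases. We ask how small $\beta$ can be.

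\subsection{Overview of related results}

For the local equation $-\Delta_pu=f$ the following is known.
\begin{itemize}
\item If $f=0$, then $u\in W^{2,2}_{\loc}$ for $p<3+\frac{2}{n-2}$, by Manfredi and Weitsman \cite{MW}. More generally, $F_\beta\in W^{1,2}_{\loc}$ for $\beta>\frac{(p-1)(n-2)}{2(n-1)}$; see Dong, Peng, Zhang and Zhou \cite{DPZZ} and Sarsa \cite{Sa}. A recent preprint of Kim \cite{Kim} goes slightly below this value for $n\ge3$ and $p>2$.
\smallskip
\item If $f\in L^2_{\loc}$, then the stress field $F_{p-1}$ lies in $W^{1,2}_{\loc}$, by Cianchi and Maz'ya \cite{CM}.
\smallskip
\item If $f\in W^{1,1}\cap L^r$ with $r>n$, then $F_\beta\in W^{1,2}_{\loc}$ for $\beta>\frac{p-1}{2}$. Such weighted estimates go back to Damascelli and Sciunzi \cite{DS}; see also \cite{MMS}. The function $|x_1|^{p/(p-1)}$, whose $p$-Laplacian is a nonzero constant, shows that this range is optimal.
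\end{itemize}
Higher differentiability for the purely nonlocal equation has been obtained by finite differences in \cite{BL,DKLN,BDLMS}.

For the mixed equation with $p=q$, H\"older estimates are due to Garain and Kinnunen \cite{GK} and Garain and Lindgren \cite{GL}. H\"older continuity of the gradient of minimizers was proved by De Filippis and Mingione \cite{DM} for $sq<p$, and by Biswas and Topp \cite{BT} for $sq\ge p$.

The work closest to ours is that of Fang, Li and Zhang \cite{FLZ}. They assume
\begin{equation}\label{old}
sq<p\le q .
\end{equation}
Their main result \cite[Theorem 1.1]{FLZ} states that $F_{p/2}\in W^{1,2}_{\loc}$ if $p\ge2$ and $u$ is locally bounded, and that $u\in W^{2,2}_{\loc}$ if $p\le2$ and $u$ is locally Lipschitz. They also obtain $u\in W^{1+\sigma,\gamma}_{\loc}$ for $\gamma\ge\max\{2,p\}$ and $\sigma<2/\gamma$.

\subsection{Main results}

We remove \eqref{old} and lower the exponent $\beta$ to a value which, under \eqref{old}, is the best possible. Weak solutions are defined in Definition \ref{def}, and they are locally bounded by Lemma \ref{bounded}. Given a ball $B_{2R}=B_{2R}(x_0)\Subset\Omega$, we let $\M$ and $A_0$ be any positive numbers such that
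\[
\M\ge\|u\|_{L^\infty(B_{2R})}+\Big((2R)^{sq}\int_{\R^n\setminus B_{2R}}\frac{|u(y)|^{q-1}}{|y-x_0|^{n+sq}}\,dy\Big)^{\frac1{q-1}},
\qquad A_0\ge R^{p-sq}\M^{q-p}.
\]

\begin{theorem}\label{th1}
Let $p,q\in(1,\infty)$, $s\in(0,1)$, and let $u$ be a weak solution of \eqref{main}. Then
\[
|\nabla u|^{\beta-1}\nabla u\in W^{1,2}_{\loc}(\Omega;\R^n)\qquad\text{for every }\beta>\frac{p-1}{2}.
\]
For every $B_{2R}\Subset\Omega$,
\begin{equation}\label{est1}
\|\nabla u\|_{L^\infty(B_{R/2})}\le C\frac{\M}{R},\qquad
\int_{B_{R/2}}|\nabla F_\beta|^2\,dx\le C_\beta R^{n-2}\Big(\frac{\M}{R}\Big)^{2\beta},
\end{equation}
where $C=C(n,p,q,s,A_0)$ and $C_\beta$ depends in addition on $\beta$. In particular:
\begin{itemize}
\item[(i)] $|\nabla u|^{\frac{p-2}{2}}\nabla u$ and $|\nabla u|^{p-2}\nabla u$ belong to $W^{1,2}_{\loc}(\Omega;\R^n)$ for all $p>1$;
\item[(ii)] $u\in W^{2,2}_{\loc}(\Omega)$ for $1<p<3$.
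\end{itemize}
\end{theorem}

In view of \cite{DM,BT}, we claim no novelty for Lipschitz continuity itself. We prove it because we need the bound uniformly along an approximation, and those papers are not used.

Theorem \ref{th1} gives fractional differentiability of the gradient of the exact order $2/\gamma$, in a range of $\gamma$ that extends below $p$ when $p>2$.

\begin{theorem}\label{th2}
In the setting of Theorem \ref{th1}, let $\gamma>\max\{2,p-1\}$. Then $u\in W^{1+2/\gamma,\gamma}_{\loc}(\Omega)$, and
\[
[\nabla u]^\gamma_{W^{2/\gamma,\gamma}(B_{R/2})}\le C R^{n-2}\Big(\frac{\M}{R}\Big)^{\gamma},\qquad C=C(n,p,q,s,A_0,\gamma).
\]
\end{theorem}

The critical exponent $\beta=\frac{p-1}2$ corresponds to the integrability of $|\nabla u|^{-1}|\nabla F_{p/2}|^2$. A weak form of this property always holds.

\begin{theorem}\label{th3}
In the setting of Theorem \ref{th1}, for every $t>0$,
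\[
\int_{B_{R/2}\cap\{|\nabla u|\le t\}}|\nabla F_{p/2}|^2\,dx\le CR^{n-2}\Big(\frac{\M}{R}\Big)^{p-1}t,\qquad C=C(n,p,q,s,A_0).
\]
\end{theorem}

Our last result concerns optimality. We write $p'=\frac p{p-1}$ and $q'=\frac q{q-1}$.

\begin{theorem}\label{th4}
Assume that $sq'<p'$, which is the case whenever $p\le q$. There are $\rho>0$ and a weak solution $u\in L^\infty(\R^n)$ of \eqref{main} in $B_\rho(0)$ such that, for every $r\in(0,\rho)$:
\begin{itemize}
\item[(i)] $F_\beta\notin W^{1,2}(B_r)$ for $0<\beta\le\frac{p-1}{2}$; in particular, $u\notin W^{2,2}(B_r)$ if $p\ge3$;
\item[(ii)] $\nabla u\notin W^{2/\gamma,\gamma}(B_r)$ if $2<\gamma\le p-1$;
\item[(iii)] $\int_{B_r\cap\{|\nabla u|\le t\}}|\nabla F_{p/2}|^2\,dx\ge ct$ for some $c>0$ and all small $t>0$.
\end{itemize}
\end{theorem}

Thus, even under \eqref{old}, solutions of the homogeneous equation \eqref{main} can be less regular than $p$-harmonic functions. For example, $3$-harmonic functions belong to $W^{2,2}_{\loc}$ in every dimension, while solutions of \eqref{main} with $p=3$ need not. When $sq'\ge p'$, Theorems \ref{th1}--\ref{th3} still hold, but we do not know whether they are optimal.

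Let us describe the proofs. To apply the local theory one would need $(-\Delta_q)^su\in W^{1,1}_{\loc}$, which is not known beforehand. We therefore keep the nonlocal term on the left-hand side, differentiate a regularized equation and, in the spirit of \cite{DS}, test with $\eta^2|\nabla u|^{m-2}\nabla u$ for any $m>1$. The difficulty is that the cut-off $\eta$ produces errors containing the factor $|u(x)-u(y)|^{q-2}$. For $q<2$, no smoothness of $u$ makes this factor integrable. We split the kernel at a distance depending on $\eta(x)$ and let the derivative fall on its outer part. This device comes from the pointwise Bernstein technique of Ros-Oton, Torres-Latorre and Weidner \cite{RTW}, which follows Cabr\'e, Dipierro and Valdinoci \cite{CDV}.

Our main new ingredient is Lemma \ref{alg}. It shows that, for a suitable splitting, all terms containing $|u(x)-u(y)|^{q-2}$ add up to a coercive quantity, for every $m>1$. Combined with a nonlocal form of the classical integral Bernstein argument (see \cite{LU}), this coercivity also bounds the gradient without any relation between $p$, $q$ and $s$. Theorem \ref{th3} needs a second splitting, made in the nonlinearity. For Theorem \ref{th4} we let the exterior values of $u$ act as a source and construct a solution comparable to $|x_1|^{p'}$.

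Section \ref{sec2} contains definitions and auxiliary lemmas. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{sec3}, and Theorems \ref{th3} and \ref{th4} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

The letters $C$ and $c$ stand for positive constants whose values are not fixed. We use the notation
\[
[w]^q_{W^{s,q}(B)}=\int_B\int_B\frac{|w(x)-w(y)|^q}{|x-y|^{n+sq}}\,dxdy,
\]
and $L^{q-1}_{sq}(\R^n)$ is the set of measurable $w$ with $\int_{\R^n}|w|^{q-1}(1+|y|)^{-n-sq}\,dy<\infty$. Integrals without a specified domain are taken over $\R^n$ or $\R^n\times\R^n$.

\begin{definition}\label{def}
Let $A>0$. A function $u\in W^{1,p}_{\loc}(\Omega)\cap W^{s,q}_{\loc}(\Omega)\cap L^{q-1}_{sq}(\R^n)$ is a weak solution of
\begin{equation}\label{mainA}
-\Delta_pu+A(-\Delta_q)^su=0
\end{equation}
in $\Omega$ if
\begin{equation}\label{weak}
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx+A\iint\frac{J_q(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+sq}}\,dxdy=0
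\end{equation}
for all $\varphi\in W^{1,p}(\R^n)\cap W^{s,q}(\R^n)$ with compact support in $\Omega$.
\end{definition}

Under \eqref{old}, a locally bounded function in $W^{1,p}_{\loc}$ lies in $W^{sq/p,p}_{\loc}\cap L^\infty_{\loc}\subset W^{s,q}_{\loc}$. Hence the definition covers all solutions treated in \cite[Theorem 1.1]{FLZ}.

We need three known facts. The first is \cite[Lemma 6.1]{Gi}, the second is contained in \cite{DiB,To}, and the third can be found in \cite{Ha}.

\begin{lemma}\label{iter}
Let $\Phi\ge0$ be bounded on $[r_0,r_1]$, and let $C_1,\kappa>0$. If $\Phi(r)\le\frac12\Phi(r')+C_1(r'-r)^{-\kappa}$ for $r_0\le r<r'\le r_1$, then $\Phi(r_0)\le C(\kappa)C_1(r_1-r_0)^{-\kappa}$.
\end{lemma}

\begin{lemma}\label{c1a}
Let $B$ be a ball and $\varepsilon\in(0,1)$. If $v\in W^{1,p}(B)\cap L^\infty(B)$ and $\operatorname{div}\big((\varepsilon^2+|\nabla v|^2)^{\frac{p-2}2}\nabla v\big)\in L^\infty(B)$, then $\nabla v$ is locally H\"older continuous in $B$.
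\end{lemma}

\begin{lemma}\label{haj}
Let $B$ be a ball and $F\in W^{1,2}(B)$. There is $h\ge0$ with $\|h\|_{L^2(B)}\le C(n)\|\nabla F\|_{L^2(B)}$ such that $|F(x)-F(y)|\le|x-y|(h(x)+h(y))$ for a.e.\ $x,y\in B$.
\end{lemma}

We now turn to the algebraic inequality. For $\varepsilon>0$ and a scalar or vector $\xi$, put $\br\xi=(\varepsilon^2+|\xi|^2)^{1/2}$. For $m>1$, $\xi\in\R^n$ and $t\ge0$, set
\begin{equation}\label{psi}
\nu=\min\{1,m-1\},\quad \psi(\xi)=\br\xi^{m-2}\xi,\quad g(t)=\br t^{m-2}t,\quad\Gamma(t)=\sqrt{tg(t)}.
\end{equation}
The matrix $D\psi(\xi)$ is symmetric, and
\begin{equation}\label{Dpsi}
\nu\br\xi^{m-2}I\le D\psi(\xi)\le m\br\xi^{m-2}I .
\end{equation}
For $a,b\in\R^n$ and $e,f,d\ge0$, define
\begin{equation}\label{P}
P=e^2a\cdot\psi(a)+f^2b\cdot\psi(b)-(e^2-d)_+\,b\cdot\psi(a)-(f^2-d)_+\,a\cdot\psi(b).
\end{equation}
For $d=0$ this is $(a-b)\cdot(e^2\psi(a)-f^2\psi(b))$, which has no sign. A correction $d$ of second order in $e-f$ is enough to make it coercive.

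\begin{lemma}\label{alg}
Let $M=\max\{|a|,|b|\}$.
\begin{itemize}
\item[(i)] If $d\ge\frac9\nu(e-f)^2$, then $P\ge\dfrac{\nu}{4m^2}\big(e\Gamma(|a|)-f\Gamma(|b|)\big)^2$.
\item[(ii)] If $e=f=1$ and $m\le2$, then $P\ge\big(\frac\nu2\min\{1,d\}\big)^{1/2}g(M)\,|a-b|$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $M>0$.

(i) Replacing $a,b$ by the scalars $|a|,|b|$, and $\psi$ by $g$, does not increase $P$. So let $a,b\ge0$ and, by symmetry, $e\ge f$. We have $tg'/g\ge\nu$ and $t\Gamma'/\Gamma\le m$. Thus $g(r)/g(M)\le(r/M)^\nu$ and $\Gamma(r)/\Gamma(M)\ge(r/M)^m$ for $0\le r\le M$, and Bernoulli's inequality gives
\begin{equation}\label{bern}
|g(a)-g(b)|\ge\nu|a-b|\frac{g(M)}M,\qquad|\Gamma(a)-\Gamma(b)|\le m|a-b|\frac{\Gamma(M)}M .
\end{equation}
If $d\ge e^2$, then $P=e^2\Gamma(a)^2+f^2\Gamma(b)^2$ and the claim is clear. If $d<e^2$, then $e-f\le e/3$, so $e+f\le3f$. Using $(f^2-d)_+\le f^2$ we find
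\[
P\ge f^2(a-b)(g(a)-g(b))+\big[(e^2-f^2)(a-b)+db\big]g(a).
\]
By \eqref{bern}, the first term is at least $2Q$, where $Q=\frac\nu2f^2(a-b)^2g(M)/M$. If $a\ge b$, the bracket is at least $(e-f)^2a$. If $a<b$, then
\[
(e^2-f^2)(b-a)\le3f(e-f)(b-a)\le\frac{\nu f^2(b-a)^2}{2b}+\frac9{2\nu}(e-f)^2b,
\]
so the bracket is at least $(e-f)^2a-Q/g(b)$. In both cases $P\ge Q+(e-f)^2\Gamma(a)^2$. The claim follows, because \eqref{bern} implies
\[
\big(e\Gamma(a)-f\Gamma(b)\big)^2\le2(e-f)^2\Gamma(a)^2+2f^2(\Gamma(a)-\Gamma(b))^2\le2(e-f)^2\Gamma(a)^2+\frac{4m^2}\nu Q.
\]

(ii) Here $P=(1-d)_+X+\min\{1,d\}Y$, with
\[
X=(a-b)\cdot(\psi(a)-\psi(b)),\qquad Y=|a|g(|a|)+|b|g(|b|)\ge Mg(M).
\]
Since $g$ is increasing, $X\le2Y$. By \eqref{Dpsi} and $m\le2$, $X\ge\nu|a-b|^2g(M)/M$. It remains to multiply the inequalities $P\ge X/2$ and $P\ge\min\{1,d\}Y$.
\end{proof}

Local boundedness follows from De Giorgi's method, as in \cite{DKP,GK}. We include the argument to show that it needs no relation between the exponents.

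\begin{lemma}\label{bounded}
Every weak solution of \eqref{main} is locally bounded in $\Omega$.
\end{lemma}

\begin{proof}
Fix $B_{2R}\Subset\Omega$ and $k\ge1$, and put
\[
\ell=\max\{p,q\},\quad r_j=R(1+2^{-j}),\quad w_j=\big(u-k(2-2^{-j})\big)_+,\quad Y_j=\int_{B_{r_j}}w_j^\ell\,dx .
\]
In this proof the constants $C,b>1$ may depend on $u$ and $R$, but not on $j$ or $k$. Let $w=w_{j+1}$. Take a cut-off $\eta\in C_c^\infty(B_{(r_j+r_{j+1})/2})$ equal to $1$ on $B_{r_{j+1}}$, with $|\nabla\eta|\le C2^j$, and test \eqref{weak} with $\eta^\ell w$.

Suppose $u(x)\ge u(y)$, and write $e=\eta^{\ell/q}(x)$ and $f=\eta^{\ell/q}(y)$. Then
\begin{align*}
J_q(u(x)-u(y))\big(e^qw(x)-f^qw(y)\big)&\ge(w(x)-w(y))^{q-1}\big(e^qw(x)-f^qw(y)\big)\\
&\ge\tfrac12(w(x)-w(y))^q\max\{e,f\}^q-Cw(x)^q|e-f|^q .
\end{align*}
The last step is immediate if $e\ge f$. Otherwise it follows from $f^q-e^q\le qf^{q-1}(f-e)$ and Young's inequality. We use this on $B_{r_j}\times B_{r_j}$. For $y\notin B_{r_j}$ we use $J_q(u(x)-u(y))w(x)\ge-|u(y)|^{q-1}w(x)$. Applying Young's inequality to the local term as well, we obtain
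\[
\int_{B_{r_{j+1}}}|\nabla w|^p\,dx+[w]^q_{W^{s,q}(B_{r_{j+1}})}\le Cb^j\int_{B_{r_j}}(w+w^p+w^q)\,dx .
\]
Since $w_j\ge2^{-j-1}$ on $\{w>0\}$, both the right-hand side and $|\{w>0\}\cap B_{r_j}|$ are at most $Cb^jY_j$, with a larger $b$. One of the two terms on the left has exponent $\ell$. The corresponding Sobolev inequality gives $\|w\|^\ell_{L^{\chi\ell}(B_{r_{j+1}})}\le Cb^jY_j$ for some $\chi>1$. By H\"older's inequality,
\[
Y_{j+1}\le Cb^{2j}Y_j^{2-1/\chi}.
\]
For large $k$, $Y_0$ is small enough to force $Y_j\to0$. Hence $u\le2k$ in $B_R$. The same argument applies to $-u$.
\end{proof}

\section{Higher regularity above the critical exponent}\label{sec3}

\subsection{Reduction of the problem}

The function $u(x_0+Rx)/\M$ solves \eqref{mainA} with $A=R^{p-sq}\M^{q-p}$. The estimates in Theorems \ref{th1}--\ref{th3} are the rescaled forms of those for $R=\M=1$. We may therefore assume that $u$ solves \eqref{mainA} in a neighbourhood of $\overline{B_2}=\overline{B_2(0)}$, and that
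\begin{equation}\label{norm}
0<A\le A_0,\qquad\|u\|_{L^\infty(B_2)}\le1,\qquad\int_{\R^n\setminus B_2}\frac{|u(y)|^{q-1}}{|y|^{n+sq}}\,dy\le1 .
\end{equation}
Until the end of Subsection \ref{sub41}, constants depend only on $n,p,q,s,A_0$, unless a further dependence is indicated.

For $\delta\in(0,1)$ we take $\varepsilon=\exp(-1/\delta)$ in the definition of $\br\cdot$, and set
\[
J(t)=\br t^{q-2}t,\qquad G(t)=\int_0^tJ(r)\,dr,\qquad K(z)=(\delta^2+|z|^2)^{-\frac{n+sq}2}.
\]
Then
\begin{equation}\label{JK}
c\br t^{q-2}\le J'(t)\le C\br t^{q-2},\qquad K(z)\le|z|^{-n-sq},\qquad|\nabla K(z)|\le C\frac{K(z)}{|z|}.
\end{equation}
Let $\omega=\varepsilon^{\min\{1,q-1\}}$. Differentiation in $\varepsilon$ gives $|J(t)-J_q(t)|\le C\int_0^\varepsilon(r^2+t^2)^{\frac{q-2}2}dr$. Consequently
\begin{equation}\label{omega}
|J(t)-J_q(t)|+\varepsilon J'(t)\le C\omega(1+|t|)^{q-1},\qquad\omega\int K\,dz=C\omega\delta^{-sq}\le C,
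\end{equation}
and $\omega\delta^{-sq}\to0$ as $\delta\to0$. Inside integrals we write $z=x-y$ and $K=K(x-y)$. Let $\mathcal X=W^{1,p}_0(B_1)\cap L^q(B_1)$, its elements being extended by zero.

\begin{lemma}\label{approx}
For each $\delta\in(0,1)$ there is $v=v_\delta\in u+\mathcal X$ such that
\begin{equation}\label{weakv}
\int_{B_1}\br{\nabla v}^{p-2}\nabla v\cdot\nabla\varphi\,dx+A\iint J(v(x)-v(y))(\varphi(x)-\varphi(y))K\,dxdy=0
\end{equation}
for all $\varphi\in\mathcal X$. Moreover, $|v|\le k_0=k_0(n,q,s)$ in $B_2$, $v\in C^\infty(B_1)$, and $v_\delta\rightharpoonup u$ in $W^{1,p}(B_1)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
\emph{Existence.} On $u+\mathcal X$ consider the convex continuous functional
\begin{align*}
\mathcal F_\delta(v)&=\frac1p\int_{B_1}\br{\nabla v}^p\,dx+A\int_{B_2}\int_{B_2}G(v(x)-v(y))K\,dxdy\\
&\quad+2A\int_{B_1}\int_{\R^n\setminus B_2}\big[G(v(x)-u(y))-G(u(y))\big]K\,dydx .
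\end{align*}
The last term is finite by \eqref{norm}, and by convexity it is at least $-CA\|v\|_{L^1(B_1)}$. Restricting the second term to $B_1\times(B_2\setminus B_1)$ shows that it is at least $A(c\|v\|^q_{L^q(B_1)}-C)$. Thus $\mathcal F_\delta$ is coercive. It has a minimizer $v$, which satisfies \eqref{weakv}.

\emph{Boundedness.} For $k\ge1$ take $\varphi=(v-k)_+\mathbf 1_{B_1}\in\mathcal X$, which coincides with $(v-k)_+$ in $B_2$. The local term and the integral over $B_2\times B_2$ are nonnegative. Hence
\[
\int_{B_1}\varphi(x)\int_{\R^n\setminus B_2}J(k-u(y))K\,dydx\le0 .
\]
On this domain $K$ is comparable to $|y|^{-n-sq}$, uniformly in $\delta$. Considering separately $|u(y)|\le k/2$ and $|u(y)|>k/2$, we see that $J(k-u(y))\ge ck^{q-1}-C|u(y)|^{q-1}$. By \eqref{norm}, the inner integral is positive for $k=k_0(n,q,s)$ large, and then $\varphi=0$. The lower bound is proved in the same way.

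\emph{Smoothness.} Equation \eqref{weakv} reads
\begin{equation}\label{eqv}
-\operatorname{div}\big(\br{\nabla v}^{p-2}\nabla v\big)+2AN=0\ \text{ in }B_1,\qquad N(x)=\int J(v(x)-v(y))K\,dy .
\end{equation}
For fixed $\delta$, each derivative of $J$ is bounded by a multiple of $(1+|t|)^{q-1}$, and each derivative of $K$ by a multiple of $K$. Therefore $N(x)=\mathcal N(x,v(x))$, where $\mathcal N(x,t)=\int J(t-v(y))K(x-y)\,dy$ is smooth on $\R^n\times\R$. By Lemma \ref{c1a}, $\nabla v$ is locally H\"older continuous. The equation is then locally uniformly elliptic, and difference quotients and Schauder estimates give $v\in C^\infty(B_1)$.

\emph{Convergence.} Let $\mathcal F_0$ be the functional with $\varepsilon=\delta=0$. By dominated convergence, the last term of $\mathcal F_\delta$ converges to that of $\mathcal F_0$ along any sequence of functions converging boundedly a.e.\ in $B_1$. By \eqref{omega}, $G(t)\le|t|^q/q+C\omega$ for $|t|\le2$. It follows that
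\[
\limsup_{\delta\to0}\mathcal F_\delta(v_\delta)\le\limsup_{\delta\to0}\mathcal F_\delta(u)\le\mathcal F_0(u)<\infty .
\]
So every sequence $\delta\to0$ has a subsequence along which $v_\delta\to v_0$ weakly in $W^{1,p}(B_1)$ and a.e. Lower semicontinuity and Fatou's lemma give $\mathcal F_0(v_0)\le\mathcal F_0(u)$. In particular $v_0\in W^{s,q}(B_2)$, and $v_0-u$, which is supported in $\overline{B_1}$, is admissible in \eqref{weak}. By convexity and \eqref{weak}, $\mathcal F_0(v_0)\ge\mathcal F_0(u)$, with strict inequality unless $\nabla v_0=\nabla u$. Hence $v_0=u$.
\end{proof}

\subsection{Energy estimates}

We fix $\delta$ and write
\[
U=v(x)-v(y),\qquad W=\br{\nabla v},\qquad\alpha=\frac{3+s}4,\qquad\lambda(z)=\min\{1,|z|^{2\alpha-1}\}.
\]
All that matters about $\alpha$ is that $\alpha<1$ and $2\alpha-1>s$. For $x\in B_1$ let
\[
H(x)=\int|J(U)|\,\lambda(z)K\,dy,\qquad E(x)=\int_{B_2}J(U)\,U\,K\,dy .
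\]
By \eqref{norm} and the bound $|v|\le k_0$,
\begin{equation}\label{tail}
\int_{\{|x-y|\ge1/16\}}|J(U)|K\,dy\le C\qquad\text{for }x\in B_1 .
\end{equation}
The chain rule applied to $\mathcal N(x,v(x))$ gives
\begin{equation}\label{DN}
\nabla N(x)=\nabla v(x)\int J'(U)K\,dy-\int J(U)\nabla_yK\,dy .
\end{equation}
For fixed $\delta$ both integrals converge absolutely, uniformly for $x\in B_1$. This justifies the uses of Fubini's theorem below.

Let $\mathcal A$ be the Jacobian of $\xi\mapsto\br\xi^{p-2}\xi$ at $\nabla v$. It is symmetric, with eigenvalues comparable to $W^{p-2}$. Let $\phi\colon\R^n\to\R^n$ be smooth, with symmetric Jacobian $D\phi(\xi)\ge\mu(\xi)I\ge0$, and let $0\le\varphi\in C_c^\infty(B_1)$. We differentiate \eqref{eqv} in $x_k$, test with $\varphi\,\phi_k(\nabla v)$ and sum over $k$. Since
\[
\operatorname{tr}\big(\mathcal A\,D^2v\,D\phi(\nabla v)\,D^2v\big)\ge cW^{p-2}\mu(\nabla v)|D^2v|^2,
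\]
we obtain, with $c$ and $C$ depending only on $n$ and $p$,
\begin{equation}\label{diff}
\begin{split}
c\int\varphi\,W^{p-2}\mu(\nabla v)|D^2v|^2\,dx&+2A\int\varphi\,\phi(\nabla v)\cdot\nabla N\,dx\\
&\le C\int|\nabla\varphi|\,W^{p-2}|\phi(\nabla v)||D^2v|\,dx .
\end{split}
\end{equation}

In the next two lemmas $\eta$ is a cut-off function with
\begin{equation}\label{eta}
\eta\in C_c^\infty(B_r),\quad r<1,\qquad0\le\eta\le1,\qquad|\nabla\eta|\le L,\quad L\ge1 .
\end{equation}

\begin{lemma}[Energy estimate]\label{energy}
Let $m>1$. Let $P(x,y)$ be given by \eqref{P} with
\[
a=\nabla v(x),\quad b=\nabla v(y),\quad e=\eta(x),\quad f=\eta(y),\quad d=\frac9\nu L^2|z|^{2\alpha},
\]
where $\nabla v$ is read as $0$ outside $B_1$. Then
\begin{equation}\label{Plow}
P(x,y)\ge\frac\nu{4m^2}(\zeta(x)-\zeta(y))^2,\qquad\zeta:=\eta\,\Gamma(|\nabla v|),
\end{equation}
and, with $C$ independent of $m$,
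\begin{equation}\label{cacc}
\begin{split}
\int\eta^2W^{p+m-4}|D^2v|^2\,dx&+A\iint J'(U)PK\,dxdy\\
&\le\frac{CL^2}{\nu^2}\int_{B_r}\big(W^{p+m-2}+AHW^{m-1}\big)\,dx .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We have $|\eta(x)-\eta(y)|\le\min\{1,L|z|\}\le L|z|^\alpha$. Thus \eqref{Plow} follows from Lemma \ref{alg}(i).

Let $\theta(x,y)=(\eta^2(x)-d)_+$. If $\theta(x,y)>0$, then $|\eta(x)-\eta(y)|<\eta(x)/3$, so $\eta(y)>0$. Hence $\theta(x,\cdot)$ is a Lipschitz function supported in $\operatorname{supp}\eta$, where $v$ is smooth. Integration by parts gives
\[
\int J(U)\nabla_y(\theta K)\,dy=\int J'(U)\nabla v(y)\,\theta K\,dy .
\]
We multiply \eqref{DN} by $\eta^2(x)$ and write $\eta^2(x)=\theta+\min\{\eta^2(x),d\}$ in the last integral. This yields
\begin{equation}\label{split}
\eta^2(x)\nabla N(x)=\int J'(U)\big[\eta^2(x)\nabla v(x)-\theta(x,y)\nabla v(y)\big]K\,dy-\mathcal R(x),
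\end{equation}
where $\mathcal R(x)=\int J(U)\nabla_y\big(\min\{\eta^2(x),d\}K\big)\,dy$. By \eqref{JK} and $|\nabla_yd|\le2d/|z|$,
\[
\big|\nabla_y\big(\min\{\eta^2(x),d\}K\big)\big|\le C\frac{\min\{1,d\}}{|z|}K\le\frac{CL^2}\nu\lambda(z)K .
\]
Thus $|\mathcal R|\le CL^2\nu^{-1}H$, and $\mathcal R=0$ where $\eta=0$. We take the scalar product of \eqref{split} with $\psi(\nabla v(x))$, integrate in $x$, and symmetrize the double integral in $x$ and $y$. The result is
\[
2\int\eta^2\psi(\nabla v)\cdot\nabla N\,dx\ge\iint J'(U)PK\,dxdy-\frac{CL^2}\nu\int_{B_r}HW^{m-1}\,dx .
\]
We insert this in \eqref{diff} with $\varphi=\eta^2$, $\phi=\psi$ and $\mu(\xi)=\nu\br\xi^{m-2}$. By Young's inequality, the right-hand side of \eqref{diff} is at most
\[
\frac{c\nu}2\int\eta^2W^{p+m-4}|D^2v|^2\,dx+\frac{CL^2}\nu\int_{B_r}W^{p+m-2}\,dx .
\]
Absorbing the first term and using $\nu\le1$ and $P\ge0$, we arrive at \eqref{cacc}.
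\end{proof}

To control $H$ we use the equation before differentiation.

\begin{lemma}\label{hardy}
For every Lipschitz function $\zeta\ge0$ with compact support in $B_1$,
\begin{equation}\label{h1}
\begin{split}
\int\big(W^{p-2}|\nabla v|^2+AE\big)\zeta^2\,dx&\le C\int\big(W^{p-2}|\nabla\zeta|^2+\zeta^2\big)\,dx\\
&\quad+CA\iint J'(U)(\zeta(x)-\zeta(y))^2K\,dxdy .
\end{split}
\end{equation}
For $\eta$ as in \eqref{eta},
\begin{equation}\label{h2}
A\int E\eta^2\,dx\le CL\int_{B_r}\big(1+W^{p-1}+AH\big)\,dx .
\end{equation}
Finally, for every $\tau\in(0,1]$,
\begin{equation}\label{h3}
H\le\tau E+C\tau^{1-q}\quad\text{in }B_1 .
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{weakv} with $v\zeta^2$. On $B_2\times B_2$ we use the identity
\[
v(x)\zeta^2(x)-v(y)\zeta^2(y)=U\,\frac{\zeta^2(x)+\zeta^2(y)}2+\frac{v(x)+v(y)}2\big(\zeta^2(x)-\zeta^2(y)\big),
\]
and on its complement we use \eqref{tail}. This gives
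\begin{equation}\label{h0}
\begin{split}
\int\big(W^{p-2}|\nabla v|^2+AE\big)\zeta^2\,dx&\le2k_0\int W^{p-2}|\nabla v|\,\zeta|\nabla\zeta|\,dx+C\int\zeta^2\,dx\\
&\quad+k_0A\int_{B_2}\int_{B_2}|J(U)||\zeta^2(x)-\zeta^2(y)|K\,dxdy .
\end{split}
\end{equation}
By Young's inequality, $2k_0|\nabla v|\zeta|\nabla\zeta|\le\frac12|\nabla v|^2\zeta^2+2k_0^2|\nabla\zeta|^2$ and
\[
k_0|J(U)||\zeta^2(x)-\zeta^2(y)|\le\tfrac14J(U)U\big(\zeta^2(x)+\zeta^2(y)\big)+2k_0^2\br U^{q-2}(\zeta(x)-\zeta(y))^2 .
\]
After absorption, \eqref{h1} follows from \eqref{JK}.

For \eqref{h2} we take $\zeta=\eta$ in \eqref{h0}. The difference $|\eta^2(x)-\eta^2(y)|$ is at most $2L\lambda(z)$, and it vanishes unless $x$ or $y$ lies in $B_r$.

For \eqref{h3}, we distinguish $|U|\ge\lambda/\tau$ from $|U|<\lambda/\tau$ and use \eqref{omega}:
\[
|J(U)|\lambda\le\tau J(U)U+J(\lambda/\tau)\lambda\le\tau J(U)U+C\tau^{1-q}(\lambda^q+\omega).
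\]
We multiply by $K$ and integrate over $y\in B_2$. Here $\int(\lambda^q+\omega)K\,dz\le C$, because $2\alpha-1>s$. The region $y\notin B_2$ is covered by \eqref{tail}.
\end{proof}

\subsection{Higher integrability and boundedness of the gradients}

\begin{lemma}\label{lip}
We have $W+H\le C$ in $B_{3/4}$.
\end{lemma}

\begin{proof}
\emph{Step 1: higher integrability.} Fix $m=\frac n{1-s}>2$, so that $\nu=1$. The function
\[
\Phi(r)=\int_{B_r}\big[W^{p+m}+AE(1+W^m)\big]\,dx
\]
is bounded on $[\frac78,\frac{15}{16}]$ for fixed $\delta$. Given $r<r'$ in this interval, choose a cut-off $\eta\in C_c^\infty(B_{r'})$ with $\eta=1$ on $B_r$ and $L=2/(r'-r)$. Let $\zeta=\eta\Gamma(|\nabla v|)$. Then
\[
\zeta^2=\eta^2W^{m-2}|\nabla v|^2,\qquad|\nabla\zeta|^2\le2L^2W^m+2m^2\eta^2W^{m-2}|D^2v|^2 .
\]
At each point either $W^2\le2|\nabla v|^2$ or $W^2\le2$. Therefore
\[
\Phi(r)\le C\int\big(W^{p-2}|\nabla v|^2+AE\big)\zeta^2\,dx+C\int(1+AE)\eta^2\,dx .
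\]
We estimate the first integral by \eqref{h1}, \eqref{Plow} and \eqref{cacc}, and the second by \eqref{h2}. This gives, for some $C_1\ge1$,
\[
\Phi(r)\le C_1L^2\int_{B_{r'}}\big[1+W^m+W^{p+m-2}+AH(1+W^m)\big]\,dx .
\]
Now \eqref{h3} with $\tau=(4C_1L^2)^{-1}$ yields
\[
\Phi(r)\le\frac14\Phi(r')+CL^{2q}\int_{B_{r'}}\big(1+W^m+W^{p+m-2}\big)\,dx .
\]
Both exponents in the last integral are smaller than $p+m$. By Young's inequality, $\Phi(r)\le\frac12\Phi(r')+C(r'-r)^{-\kappa}$ for some $\kappa=\kappa(n,p,q,s)$. Lemma \ref{iter} gives
\begin{equation}\label{high}
\int_{B_{7/8}}W^{p+m}\,dx\le C .
\end{equation}

\emph{Step 2: the bound for $H$.} By \eqref{high} and Morrey's inequality, $|U|\le C|z|^s$ for $x,y\in B_{7/8}$. Hence, by \eqref{omega} and \eqref{tail}, for $x\in B_{13/16}$,
\[
H(x)\le C+C\int_{\{|z|<1/16\}}|z|^{s(q-1)+2\alpha-1-n-sq}\,dz\le C,
\]
again because $2\alpha-1>s$.

\emph{Step 3: Moser iteration.} Let $\overline W=\max\{1,W\}$, $\gamma\ge p$ and $\frac34\le r<r'\le\frac{13}{16}$. We choose $\eta$ as in Step 1 and apply \eqref{cacc} with $m=\gamma-p+2\ge2$. Since $m-1<\gamma$ and $|\nabla W|\le|D^2v|$, Step 2 gives
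\[
\int\big|\nabla\big(\eta\overline W^{\gamma/2}\big)\big|^2\,dx\le\frac{C\gamma^2}{(r'-r)^2}\int_{B_{r'}}\overline W^\gamma\,dx .
\]
With $\chi=\frac n{n-1}$, Sobolev's inequality implies
\[
\|\overline W\|_{L^{\chi\gamma}(B_r)}\le\Big(\frac{C\gamma}{r'-r}\Big)^{2/\gamma}\|\overline W\|_{L^\gamma(B_{r'})}.
\]
We iterate with $\gamma_j=p\chi^j$ and $r_j=\frac34+2^{-j-4}$. This yields $\sup_{B_{3/4}}\overline W\le C\|\overline W\|_{L^p(B_{13/16})}$, and \eqref{high} completes the proof.
\end{proof}

\subsection{Higher differentiability of the gradients}

From now on we write $M=\max\{|\nabla v(x)|,|\nabla v(y)|\}$.

\begin{corollary}\label{cor}
For every $m>1$,
\begin{equation}\label{c1}
\int_{B_{5/8}}W^{p+m-4}|D^2v|^2\,dx\le C(m).
\end{equation}
If $1<m\le2$ and $g$ is as in \eqref{psi}, then also
\begin{equation}\label{c2}
A\int_{B_{5/8}}\int_{B_{5/8}}J'(U)\,g(M)\,|\nabla v(x)-\nabla v(y)|\,|z|^\alpha K\,dxdy\le C(m).
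\end{equation}
\end{corollary}

\begin{proof}
Apply Lemma \ref{energy} with $r=\frac34$, $L=16$ and $\eta=1$ on $B_{5/8}$. The right-hand side of \eqref{cacc} is bounded by Lemma \ref{lip}. Since $P\ge0$, we get \eqref{c1}. On $B_{5/8}\times B_{5/8}$ we have $e=f=1$ and $\min\{1,d\}\ge\frac14|z|^{2\alpha}$, so Lemma \ref{alg}(ii) gives \eqref{c2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Lemmas \ref{approx} and \ref{lip} give $|\nabla u|\le C$ in $B_{3/4}$. Let $\beta>\frac{p-1}2$ and $m=2\beta-p+2$, so that $m>1$. The fields $F_{\beta,\delta}=W^{\beta-1}\nabla v_\delta$ satisfy
\[
|\nabla F_{\beta,\delta}|^2\le C(\beta)W^{p+m-4}|D^2v_\delta|^2 .
\]
By \eqref{c1} and Lemma \ref{lip}, they are bounded in $W^{1,2}(B_{1/2})$ by a constant $C(\beta)$. Along a sequence $\delta\to0$ they converge weakly in that space and a.e.

The maps $\xi\mapsto\br\xi^{\beta-1}\xi$ converge locally uniformly to $\xi\mapsto|\xi|^{\beta-1}\xi$, which is a homeomorphism of $\R^n$. Hence $\nabla v_\delta$ converges boundedly a.e., and by Lemma \ref{approx} its limit is $\nabla u$. We conclude that
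\begin{equation}\label{conv}
\nabla v_\delta\to\nabla u\ \text{ a.e.\ in }B_{1/2},\qquad F_{\beta,\delta}\rightharpoonup F_\beta\ \text{ in }W^{1,2}(B_{1/2}).
\end{equation}
Thus $\int_{B_{1/2}}|\nabla F_\beta|^2\,dx\le C(\beta)$, and scaling back gives \eqref{est1}. Statements (i) and (ii) are the cases $\beta=\frac p2$, $\beta=p-1$ and $\beta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We work under \eqref{norm}. Choose $\beta$ with $\max\{1,\frac{p-1}2\}<\beta<\frac\gamma2$. Since $\beta>1$,
\[
|\nabla u(x)-\nabla u(y)|^\beta\le C(\beta)|F_\beta(x)-F_\beta(y)|.
\]
Let $h$ be the function given by Lemma \ref{haj} for $F_\beta$ on $B_{1/2}$. As $F_\beta$ is bounded,
\[
|\nabla u(x)-\nabla u(y)|^\gamma\le C(\gamma)\big(\min\{1,|z|h(x)\}^{\gamma/\beta}+\min\{1,|z|h(y)\}^{\gamma/\beta}\big).
\]
Because $\gamma/\beta>2$, we have $\int\min\{1,|z|t\}^{\gamma/\beta}|z|^{-n-2}\,dz=C(\gamma)t^2$ for all $t\ge0$. Therefore
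\[
[\nabla u]^\gamma_{W^{2/\gamma,\gamma}(B_{1/2})}\le C(\gamma)\int_{B_{1/2}}h^2\,dx\le C(\gamma)
\]
by Theorem \ref{th1}. Scaling back finishes the proof.
\end{proof}

\section{Regularity at the critical exponent}\label{sec4}

\subsection{The weak-type estimate}\label{sub41}

We keep the notation of Section \ref{sec3}. The critical exponent corresponds to $m=1$, where Lemma \ref{alg} degenerates. We now split $J(U)$ instead of the kernel. Let $\Lambda=16^{q+1}(1+2k_0)^{q-1}$, so that $|J(U)|\le\Lambda16^{-q-1}$ on $B_1\times B_1$, and define the symmetric set
\[
S=\big\{(x,y)\in B_{5/8}\times B_{5/8}:\ |J(U)|>\Lambda|z|^{q+1}\big\}.
\]
Note that $|z|<\frac1{16}$ on $S$.

\begin{lemma}\label{Slem}
For $x\in B_{9/16}$,
\begin{equation}\label{s1}
\Big|\nabla N(x)-\int J'(U)\big[\nabla v(x)-\mathbf 1_S(x,y)\nabla v(y)\big]K\,dy\Big|\le C .
\end{equation}
Moreover,
\begin{equation}\label{s2}
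A\iint_SJ'(U)\,|\nabla v(x)-\nabla v(y)|\,|z|\,K\,dxdy\le C .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in B_{9/16}$. For $y\in B_1$ set
\[
Z(y)=\big(J(U)-\Lambda|z|^{q+1}\big)_+-\big(-J(U)-\Lambda|z|^{q+1}\big)_+,
\]
and let $Z=0$ outside $B_1$. This function is Lipschitz, and it vanishes outside $B_{1/16}(x)\Subset B_{5/8}$. For a.e.\ $y\in B_1$,
\[
\big|\nabla Z(y)+\mathbf 1_S\,J'(U)\nabla v(y)\big|\le C|z|^q,\qquad|J(U)-Z(y)|\le\Lambda|z|^{q+1}.
\]
We write $J(U)=Z+(J(U)-Z)$ in the last integral of \eqref{DN} and integrate by parts in the term containing $Z$. By \eqref{JK}, the left-hand side of \eqref{s1} is then at most
\[
C\int_{B_1}|z|^qK\,dy+C\int_{\R^n\setminus B_1}|J(U)|K\,dy .
\]
This is bounded, by $s<1$ and \eqref{tail}.

To prove \eqref{s2}, let
\[
\kappa=q+\frac{(q+1)(2-q)_+}{q-1},\qquad m=1+\frac{1-\alpha}\kappa\in(1,2).
\]
On $S$ we have $J'(U)\le C|z|^{q-\kappa}$. For $q\ge2$ this holds because $U$ is bounded. For $q<2$ it follows from $\br U^{q-1}\ge|J(U)|>|z|^{q+1}$. We divide $S$ into three parts.
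\begin{itemize}
\item Where $M\le\varepsilon$, the integrand is at most $C\varepsilon J'(U)K\le C\omega K$, and \eqref{omega} applies.
\item Where $M\le|z|^\kappa$, the integrand is at most $C|z|^{q+1}K$, whose integral is bounded.
\item Where $M>\max\{\varepsilon,|z|^\kappa\}$, we have $g(M)\ge cM^{m-1}\ge c|z|^{1-\alpha}$. Thus $|z|\le Cg(M)|z|^\alpha$, and \eqref{c2} applies.
\end{itemize}
Adding the three contributions gives \eqref{s2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
For $t>0$ let
\[
\phi(\xi)=\frac\xi{(t^2+|\xi|^2)^{1/2}},\qquad\mu(\xi)=\frac{t^2}{(t^2+|\xi|^2)^{3/2}}.
\]
Then $|\phi|\le1$, and $D\phi$ is symmetric with $D\phi\ge\mu I$. Fix $\varphi\in C_c^\infty(B_{9/16})$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_{1/2}$. Write $a=\nabla v(x)$ and $b=\nabla v(y)$.

We use \eqref{s1}. The integral over the complement of $S$ can be dropped, since $a\cdot\phi(a)\ge0$. Symmetrizing on $S$, we find
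\[
2\int\varphi\,\phi(\nabla v)\cdot\nabla N\,dx\ge\iint_SJ'(U)\,(a-b)\cdot\big(\varphi(x)\phi(a)-\varphi(y)\phi(b)\big)K\,dxdy-C .
\]
As $\phi$ is monotone,
\[
(a-b)\cdot\big(\varphi(x)\phi(a)-\varphi(y)\phi(b)\big)\ge(\varphi(x)-\varphi(y))\,(a-b)\cdot\phi(b)\ge-C|z||a-b| .
\]
By \eqref{s2}, the second term in \eqref{diff} is therefore at least $-C$. Consequently
\[
\int_{B_{1/2}}\mu(\nabla v)W^{p-2}|D^2v|^2\,dx\le C+C\int_{B_{5/8}}W^{p-2}|D^2v|\,dx\le C,
\]
where the last step uses the Cauchy--Schwarz inequality and \eqref{c1} with $m=p$. The constants do not depend on $t$ or $\delta$.

It follows that $\mu(\nabla v_\delta)^{1/2}\nabla F_{p/2,\delta}$ has norm at most $C$ in $L^2(B_{1/2})$. For fixed $t$ the function $\mu$ is bounded and continuous. By \eqref{conv}, these fields thus converge weakly to $\mu(\nabla u)^{1/2}\nabla F_{p/2}$, and
\[
\int_{B_{1/2}}\mu(\nabla u)|\nabla F_{p/2}|^2\,dx\le C .
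\]
Since $\mu(\xi)\ge2^{-3/2}t^{-1}$ for $|\xi|\le t$, the theorem follows after scaling back.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{th4}]
The hypothesis $sq'<p'$ gives
\[
\sigma:=\min\{q,\,p'(q-1)\}>sq .
\]
Let $c_0=2\int_{\R^{n-1}}(1+|\xi|^2)^{-\frac{n+sq}2}\,d\xi$, and define $k>0$ by $c_0k^{q-1}=sq$. For $\rho\in(0,\frac14)$ let
\[
\mathcal C=\{h\in L^2(0,2\rho):\ 1\le h\le3\}.
\]
To each $h\in\mathcal C$ we associate the bounded even function
\[
w(t)=w_h(t)=\int_0^{\min\{|t|,2\rho\}}\Big(\int_0^rh(\tau)\,d\tau\Big)^{\frac1{p-1}}dr-k\,\mathbf 1_{\{|t|>1\}},\qquad t\in\R .
\]
On $(-2\rho,2\rho)$ it is $C^1$, the function $|w'|^{p-2}w'$ is Lipschitz, and a.e.
\begin{equation}\label{w}
(|w'|^{p-2}w')'(t)=h(|t|),\qquad w'(t)\operatorname{sgn}t\approx|t|^{p'-1},\qquad w''(t)\approx|t|^{p'-2}.
\end{equation}
Here $\approx$ denotes two-sided bounds with constants independent of $h$ and $\rho$. For $|t|\le\rho$ and $z>0$ put
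\begin{gather*}
I_h(t,z)=J_q(w(t)-w(t+z))+J_q(w(t)-w(t-z)),\\
\mathcal Lh(t)=c_0\int_0^\infty\frac{I_h(t,z)}{z^{1+sq}}\,dz .
\end{gather*}
Both functions are even in $t$.

\emph{Step 1: a uniform bound.} We claim that, with $C=C(p,q)$,
\begin{equation}\label{I}
|I_h(t,z)|\le C\min\{z^\sigma,\rho^{p'(q-1)}\}\qquad\text{for }|t|\le\rho,\ 0<z\le\tfrac12 .
\end{equation}
For $|r|\le1$ we have $0\le w(r)\le C\min\{|r|,\rho\}^{p'}$. This gives the second bound. It also gives $|I_h|\le Cz^{p'(q-1)}\le Cz^\sigma$ when $z\ge|t|/2$.

Now let $z<|t|/2$. By \eqref{w}, the increments $w(t)-w(t-z)$ and $w(t+z)-w(t)$ have the same sign and size comparable to $|t|^{p'-1}z$. They differ by at most $C|t|^{p'-2}z^2$. The mean value theorem for $J_q$ gives
\[
|I_h(t,z)|\le C\big(|t|^{p'-1}z\big)^{q-2}|t|^{p'-2}z^2=C|t|^{p'(q-1)-\sigma}\Big(\frac z{|t|}\Big)^{q-\sigma}z^\sigma\le Cz^\sigma .
\]
This proves \eqref{I}.

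\emph{Step 2: a fixed point.} For $z>\frac12$ the functions $I_h$ are uniformly bounded. As $\rho\to0$, for each $z\ne1$ we have $I_h(t,z)\to2k^{q-1}\mathbf 1_{\{z>1\}}$, uniformly in $h\in\mathcal C$ and $|t|\le\rho$. By \eqref{I}, $\sigma>sq$ and dominated convergence,
\[
\mathcal Lh(t)\to\frac{2c_0k^{q-1}}{sq}=2,
\]
again uniformly. We fix $\rho$ so small that $1\le\mathcal Lh\le3$ for all $h\in\mathcal C$. Define $T\colon\mathcal C\to\mathcal C$ by $Th=\mathcal Lh$ on $(0,\rho)$ and $Th=2$ on $[\rho,2\rho)$.

If $h_j\rightharpoonup h$ weakly in $L^2$ with $h_j\in\mathcal C$, then $w_{h_j}\to w_h$ pointwise. By \eqref{I} and dominated convergence, $Th_j\to Th$ pointwise, and hence in $L^2$. The set $\mathcal C$ is convex and weakly sequentially compact, so $T$ is continuous with compact image. Schauder's theorem provides $h\in\mathcal C$ with $Th=h$.

\emph{Step 3: the solution.} Let $u(x)=w_h(x_1)$. This function is bounded on $\R^n$ and Lipschitz in $\{|x_1|<1\}$. Let $\varphi$ be a test function with compact support in $B_\rho$. The double integral in \eqref{weak} converges absolutely, so it is the limit as $\tau\to0$ of the integrals over $\{|x_1-y_1|>\tau\}$. By symmetry and integration in $y_2,\dots,y_n$, these equal
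\[
c_0\int\varphi(x)\int_\tau^\infty\frac{I_h(x_1,z)}{z^{1+sq}}\,dz\,dx .
\]
By \eqref{I} they converge to $\int\varphi\,\mathcal Lh(x_1)\,dx=\int\varphi\,h(|x_1|)\,dx$. By \eqref{w}, the local term in \eqref{weak} equals $-\int\varphi\,h(|x_1|)\,dx$. Hence $u$ is a weak solution of \eqref{main} in $B_\rho$.

\emph{Step 4: conclusion.} By \eqref{w}, a.e.\ in $B_\rho\cap\{x_1\ne0\}$,
\[
|\nabla u|\approx|x_1|^{\frac1{p-1}},\qquad|\nabla F_\beta|^2\approx|x_1|^{\frac{2\beta}{p-1}-2}.
\]
The last function is not integrable on $B_r$ when $\beta\le\frac{p-1}2$. This proves (i).

For (ii), let $x\in B_{r/4}$ with $x_1>0$, and let $y$ lie in the ball of radius $x_1$ centred at $x-2x_1e_1$. Then $y\in B_r$, $|x-y|\le3x_1$ and $y_1<0$. In particular $|\nabla u(x)-\nabla u(y)|\ge x_1^{1/(p-1)}$. It follows that, for $\gamma\le p-1$,
\[
[\nabla u]^\gamma_{W^{2/\gamma,\gamma}(B_r)}\ge c\int_{B_{r/4}\cap\{x_1>0\}}x_1^{\frac\gamma{p-1}-2}\,dx=\infty .
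\]

For (iii), note that $|\nabla u|\le t$ on $B_r\cap\{|x_1|\le t^{p-1}/3\}$. For small $t$ the integral is therefore at least
\[
c\,r^{n-1}\int_0^{t^{p-1}/3}x_1^{p'-2}\,dx_1=c'\,r^{n-1}t .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} A. Biswas and E. Topp, Interior $C^{1,\alpha}$ regularity of mixed local-nonlocal $(p,q)$-energy minimizers for $p\le sq$, arXiv:2512.07481.

\bibitem{BDLMS} V. B\"ogelein, F. Duzaar, N. Liao, G. Molica Bisci and R. Servadei, Regularity for the fractional $p$-Laplace equation, arXiv:2406.01568.

\bibitem{BL} L. Brasco and E. Lindgren, Higher Sobolev regularity for the fractional $p$-Laplace equation in the superquadratic case, Adv. Math. 304 (2017), 300--354.

\bibitem{CDV} X. Cabr\'e, S. Dipierro and E. Valdinoci, The Bernstein technique for integro-differential equations, arXiv:2010.00376.

\bibitem{CM} A. Cianchi and V. Maz'ya, Second-order two-sided estimates in nonlinear elliptic problems, Arch. Ration. Mech. Anal. 229 (2018), 569--599.

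\bibitem{DS} L. Damascelli and B. Sciunzi, Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations, J. Differential Equations 206 (2004), 483--515.

\bibitem{DM} C. De Filippis and G. Mingione, Gradient regularity in mixed local and nonlocal problems, Math. Ann. 388 (2024), 261--328.

\bibitem{DiB} E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{DKP} A. Di Castro, T. Kuusi and G. Palatucci, Local behavior of fractional $p$-minimizers, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1279--1299.

\bibitem{DKLN} L. Diening, K. Kim, H.-S. Lee and S. Nowak, Higher differentiability for the fractional $p$-Laplacian, arXiv:2406.16727.

\bibitem{DPZZ} H. Dong, F. Peng, Y. R.-Y. Zhang and Y. Zhou, Hessian estimates for equations involving $p$-Laplacian via a fundamental inequality, Adv. Math. 370 (2020), 107212.

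\bibitem{FLZ} Y. Fang, D. Li and C. Zhang, Higher Sobolev regularity for mixed local and nonlocal equations with nonstandard growth, arXiv:2501.09487.

\bibitem{GK} P. Garain and J. Kinnunen, On the regularity theory for mixed local and nonlocal quasilinear elliptic equations, Trans. Amer. Math. Soc. 375 (2022), 5393--5423.

\bibitem{GL} P. Garain and E. Lindgren, Higher H\"older regularity for mixed local and nonlocal degenerate elliptic equations, arXiv:2204.13196.

\bibitem{Gi} E. Giusti, Direct Methods in the Calculus of Variations, World Scientific, 2003.

\bibitem{Ha} P. Haj{\l}asz, Sobolev spaces on an arbitrary metric space, Potential Anal. 5 (1996), 403--415.

\bibitem{Kim} S. Kim, An effective improvement of weighted second-order regularity for scalar $p$-Laplace equations, arXiv:2611.38914.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, Linear and Quasilinear Elliptic Equations, Academic Press, 1968.

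\bibitem{MW} J. J. Manfredi and A. Weitsman, On the Fatou theorem for $p$-harmonic functions, Comm. Partial Differential Equations 13 (1988), 651--668.

\bibitem{MMS} L. Montoro, L. Muglia and B. Sciunzi, Optimal second order boundary regularity for solutions to $p$-Laplace equations, arXiv:2305.08447.

\bibitem{RTW} X. Ros-Oton, C. Torres-Latorre and M. Weidner, Semiconvexity estimates for nonlinear integro-differential equations, arXiv:2306.16751.

\bibitem{Sa} S. Sarsa, Note on an elementary inequality and its application to the regularity of $p$-harmonic functions, Ann. Fenn. Math. 47 (2022), 139--153.

\bibitem{To} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, J. Differential Equations 51 (1984), 126--150.

\end{thebibliography}

\end{document}
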